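\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{Strong asymptotics for a Nikishin system\\ from the Schwarzian derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a scalar proof of the theorem of L\'opez Lagomasino and Van Assche on the strong asymptotics,
with error $\O(1/n)$, of type I multiple orthogonal polynomials for a Nikishin system of order two.
A certain Schwarzian derivative has no jump across the support, and this turns the classical
distribution of the zeros into strong asymptotics. The proof covers hard and soft edges, and it uses
no matrix Riemann-Hilbert problem, no local parametrices and no special functions.
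\end{abstract}

\section{Introduction}\label{sec1}

Multiple orthogonal polynomials share their orthogonality conditions among several measures, and they
arise in the Hermite-Pad\'e approximation of the Cauchy transforms of these measures \cite{NS}.
Much of the theory concerns the systems introduced by Nikishin \cite{Nik80}, for which the polynomials
are unique and of maximal degree at every multi-index \cite{FL}.

We consider a Nikishin system of order two. Let $c<d<a<b$, $I_1=[a,b]$, $I_2=[c,d]$, and let
\begin{equation}\label{weights}
 w_1(x)=(x-a)^\alpha(b-x)^\beta h_1(x),\qquad w_2(x)=(x-c)^\gamma(d-x)^\delta h_2(x)
\end{equation}
be nonnegative weights on $I_1$ and $I_2$. Here $\alpha,\beta,\gamma,\delta>-1$, and $h_k$ is holomorphic near
$I_k$ and does not vanish at its endpoints. The system consists of the measures $w_1\,dx$ and $ww_1\,dx$ on $I_1$, where
\[ w(z)=\int_c^d\frac{w_2(t)}{z-t}\,dt. \]
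Put $N=n+m$. The type I polynomials $A_{n,m}$ and $B_{n,m}$ have degrees at most $n-1$ and $m-1$ and satisfy
\begin{equation}\label{orth}
 \int_a^b\bigl(A_{n,m}+wB_{n,m}\bigr)(x)\,x^i\,w_1(x)\,dx=
 \begin{cases}0,&0\le i\le N-2,\\ 1,&i=N-1.\end{cases}
\end{equation}
We let $n,m\to\infty$ with $q=m/N\in(0,\frac12]$ fixed.

The limit distribution of the zeros was found by Nikishin \cite{Nik86}; see also \cite{NS,GRS,FLLS}.
Aptekarev \cite{Apt} obtained strong asymptotics for the diagonal type II polynomials by a fixed point argument.
For related work in the Szeg\H{o} class, where the error is $o(1)$, see \cite{GL,ADY,DY}.
The error $\O(1/n)$ has been reached through the Riemann-Hilbert problem of \cite{VGK}, see \cite{AL} and,
for Jacobi-Pi\~neiro polynomials, \cite{KLS}. For the polynomials \eqref{orth} this was done by
L\'opez Lagomasino and Van Assche \cite{LV}. They transform a $3\times3$ problem four times, construct a global
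parametrix, and match it to four local parametrices, built from Bessel functions as in \cite{KMVV} or from Airy functions.

Our aim is a simpler proof of their main theorem, which is Theorem~\ref{thm1} in Section~\ref{sec9}.
The idea is as follows. Divide the Cauchy transform of $Fw_k$ by $Fw_k$, where $F$ is holomorphic.
The quotient $r$ has a \emph{constant} jump across $I_k$, so its Schwarzian derivative has no jump at all.
On a contour around the support, $r'/r$ is of size $N$, and the Schwarzian derivative equals $-\frac12(r'/r)^2+\O(1)$.
Thus $(r'/r)^2$ is known to continue inside the contour up to an error $\O(1)$, and this determines $r'/r$
up to $\O(1/N)$. Sections~\ref{sec2}--\ref{sec4} introduce the functions that appear in the theorem, and
Sections~\ref{sec5}--\ref{sec8} contain the proof. The only asymptotic result that we quote is the distribution of the zeros.

Several ingredients have a history. For semiclassical weights, the Wronskian $W$ of Section~\ref{sec6}
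is the one behind Laguerre's differential equation; it is essentially the electrostatic partner of
Mart\'inez-Finkelshtein, Orive and S\'anchez-Lara \cite{MOS}. Nuttall \cite{Nut} and Mart\'inez-Finkelshtein, Rakhmanov
and Suetin \cite{MRS1} derived strong asymptotics from that equation by the Liouville-Green method, and the Riccati
substitution is applied to type I polynomials in \cite{MRS2}. These are the closest precedents of our method.
Our weights need not be semiclassical, so we use the equation only near each support, and we never compute its coefficients.
Linearizing a quadratic relation to improve a weak estimate, and cutting off the measure beyond a soft edge,
are devices familiar from loop equations \cite{BG,BGK}. The Szeg\H{o} functions of Section~\ref{sec4} are those of \cite{LV}.

We work under the hypotheses of the proof in \cite{LV}. Two of them do not appear in the statement of the theorem
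there, so we spell them out, using the notation of Section~\ref{sec3}.
\begin{itemize}
\item[(H1)] $c\ne c^*$. The transition between a hard and a soft edge is set aside in \cite[\S7]{LV}.
\item[(H2)] $h_k$ has no zeros on the support $\Delta_k$ of the $k$th equilibrium measure. In \cite{LV} only the
endpoints are mentioned, but the proof divides by $w_k$ along all of $\Delta_k$ \cite[\S5]{LV}.
\end{itemize}
We also correct a sign: the formula for $B_{n,m}$ needs a factor $(-1)^{n+m}$.

\section{Three functions and their zeros}\label{sec2}

We study the functions
\[ F_2=B_{n,m},\qquad F_1=A_{n,m}+wB_{n,m},\qquad F_0(z)=\int_a^b\frac{F_1(x)w_1(x)}{z-x}\,dx. \]
For $k=1,2$, the function $F_k$ is holomorphic near $I_k$, and so is the difference
$F_{k-1}(z)-F_k(z)\int_{I_k}w_k(x)\,dx/(z-x)$. In particular, the boundary values from above and below satisfy
\begin{equation}\label{jumpF}
 F_{k-1}^+-F_{k-1}^-=-2\pi i\,w_kF_k\qquad\text{in the interior of }I_k.
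\end{equation}

We recall the classical reduction to positive measures \cite[Ch.~5, \S7]{NS}, writing
$\widehat\tau(z)=\int d\tau(x)/(z-x)$. By \eqref{orth}, $F_1$ changes sign at $N-1$ or more points of $(a,b)$.
Let $H$ be a monic polynomial whose zeros are $N-1$ of these points. If $T$ is a polynomial of degree at most $m-1$,
then $TF_1/H=\O(1/z)$ because $m\le n$, and Liouville's theorem gives
\[ \frac{T(z)F_1(z)}{H(z)}=\int_c^d\frac{T(t)F_2(t)}{z-t}\,\frac{w_2(t)}{H(t)}\,dt. \]
The choice $T=1$ shows that $F_2\not\equiv0$. If $\deg T\le m-2$, the left side is $\O(z^{-2})$, so $F_2$ is orthogonal
to $T$ for the weight $w_2/|H|$. Hence $F_2$ has $m-1$ simple zeros in $(c,d)$. The choice $T=F_2$ gives the second of the formulas
\begin{equation}\label{rep}
 F_0=\frac{\widehat\tau_1}{H},\qquad F_1=\frac{\kappa H\widehat\tau_2}{F_2},\qquad\text{where}\quad
 d\tau_1=HF_1w_1\,dx,\quad d\tau_2=\frac{F_2^2w_2}{\kappa H}\,dt,
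\end{equation}
and the constant $\kappa$ makes $\tau_2$ a probability measure. It follows that $F_1/H$ has no zeros in $\C\setminus I_2$,
so by \eqref{orth} $\tau_1$ is a probability measure too. The first formula is the orthogonality of $F_1$ to
$(H(z)-H(x))/(z-x)$.

Note that the Cauchy transforms of all probability measures on an interval are uniformly bounded, and uniformly bounded
away from zero, on each compact set in the plane that does not meet the interval.

\section{The vector equilibrium problem}\label{sec3}

Let $U(z;\nu)=-\int\log|z-t|\,d\nu(t)$. We use two known results.

First, there is a unique pair of probability measures $\nu_1$ on $I_1$ and $\nu_2$ on $I_2$ such that, for some constants $\ell_1,\ell_2$,
\begin{equation}\label{equil}
\begin{aligned}
 2U(\cdot;\nu_1)-qU(\cdot;\nu_2)-\ell_1&=0\quad\text{on }I_1,\\
 \lambda:=2qU(\cdot;\nu_2)-U(\cdot;\nu_1)-\ell_2&\ge0\quad\text{on $I_2$, with equality on }\operatorname{supp}\nu_2.
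\end{aligned}
\end{equation}
The supports are $\Delta_1=[a,b]$ and $\Delta_2=[c_0,d]$, where $c_0=\max(c,c^*)$ and $c^*\in[-\infty,d)$ depends only on
$a,b,d,q$; see \cite[Ch.~5, \S4]{NS} and \cite[\S5.6]{GRS}. We speak of the \emph{hard case} if $c>c^*$ and of the
\emph{soft case} if $c<c^*$.

Second, the normalized zero counting measures of $H$ and $F_2$ converge weakly to $\nu_1$ and $\nu_2$.
This holds for all weights that are positive almost everywhere; see \cite{Nik86}, \cite[Ch.~5, \S7]{NS} and \cite{FLLS}.

Let $R_k$ be the monic quadratic polynomial that vanishes at the endpoints of $\Delta_k$, and let $\sqrt{R_k}\sim z$ be cut
along $\Delta_k$. The balayage onto $\Delta_k$ of a unit mass at a real point $t\notin\Delta_k$ has density
$|R_k(t)/R_k(x)|^{1/2}/(\pi|t-x|)$ \cite[\S II.4]{ST}. By \eqref{equil}, $2\nu_1$ and $2q\nu_2$ differ from the balayages of
$q\nu_2$ and $\nu_1$ by multiples of the arcsine measures. Their densities are therefore $M_k/(\pi|R_k|^{1/2})$, with
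\[ M_1(z)=2-q+q\int\frac{|R_1(t)|^{1/2}}{z-t}\,d\nu_2(t),\qquad
   M_2(z)=2q-1+\int\frac{|R_2(t)|^{1/2}}{t-z}\,d\nu_1(t). \]
In particular both potentials are continuous. Put
\[ g_k(z)=\int\log(z-t)\,d\nu_k(t),\qquad \xi_1=qg_2'-2g_1',\qquad \xi_2=g_1'-2qg_2'. \]
Inside $\Delta_k$, the real part of $\xi_k^\pm$ vanishes by \eqref{equil}, and the imaginary part is given by the density. Thus
\begin{equation}\label{xi}
 \xi_k^\pm=\pm iM_k/|R_k|^{1/2},\qquad\text{and so}\qquad \xi_k=-M_k/\sqrt{R_k}.
\end{equation}

Clearly $M_1>0$ on $\Delta_1$. Also $M_2(c_0)\ge0$ and $M_2'>0$ on $(-\infty,a)$, and to the left of $c_0$ we have
$\lambda'=M_2/|R_2|^{1/2}$. In the soft case the inequality $\lambda\ge0$ therefore forces $M_2(c_0)=0$.
Conversely, if $M_2(c_0)=0$, then $\lambda>0$ on $(-\infty,c_0)$, so the same pair solves \eqref{equil} for every smaller $c$,
and $c_0=c^*$. By (H1), we conclude that $M_2>0$ on $\Delta_2$, except for a simple zero at $c_0$ in the soft case.

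Let $P_k=R_k$, except that $P_2(z)=z-d$ in the soft case. We call the zeros of $P_k$ the \emph{hard endpoints}. We have shown that
\begin{equation}\label{rho}
 \rho_k:=P_k\xi_k/\sqrt{R_k}=-P_kM_k/R_k\quad\text{is holomorphic and zero-free near }\Delta_k.
\end{equation}

\section{The Szeg\H{o} functions}\label{sec4}

Take three copies of $\overline\C$, numbered $0,1,2$, and glue sheet $k-1$ to sheet $k$ crosswise along $\Delta_k$ for $k=1,2$.
The resulting surface $\mathfrak R$ has genus zero. Let $\psi:\mathfrak R\to\overline\C$ be the conformal map whose restrictions
$\psi_0,\psi_1,\psi_2$ to the sheets take the values $1,\infty,-1$ at infinity. The two banks of $\Delta_k$ are mapped onto a
Jordan curve $\Sigma_k$, which we orient counterclockwise. Let $z(\zeta)$ be the projection of $\psi^{-1}(\zeta)$, and define
\begin{equation}\label{D}
 \log D_j(z)=\sum_{k=1}^2\frac{(-1)^k}{2\pi i}\oint_{\Sigma_k}
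 \frac{\log\bigl(2\pi w_k(z(\zeta))\bigr)+i\pi/2}{\zeta-\psi_j(z)}\,d\zeta,\qquad j=0,1,2.
\end{equation}
With $p$ running over the four endpoints of $\Delta_1$ and $\Delta_2$, put
\begin{equation}\label{N}
 \cN(\zeta)=\text{const}\cdot(\zeta+1)\prod_p\bigl(\zeta-\psi(p)\bigr)^{-1/2},\qquad\cN(1)=1,
\end{equation}
with cuts along $\psi_0^+(\Delta_1)$ and $\psi_1^+(\Delta_2)$. This is the function $N_1$ of \cite{LV}.
Finally let $f_j=\cN(\psi_j)D_0(\infty)/D_j$. We shall compare $F_0,F_1,F_2$ with
\[ G_0=f_0e^{-Ng_1},\qquad G_1=f_1e^{Ng_1-mg_2+N\ell_1},\qquad G_2=(-1)^Nf_2e^{mg_2+N(\ell_1+\ell_2)}. \]
Each $G_j$ is holomorphic and zero-free in the finite part of sheet $j$, and has the same order at infinity as $F_j$.
Moreover $F_0/G_0=1$ at infinity.

\begin{lemma}\label{lem1}
In the interior of $\Delta_k$ we have
\begin{equation}\label{jumpG}
 G_{k-1}^\pm=\mp2\pi i\,w_kG_k^\mp.
\end{equation}
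The function $\Pi_k=\sqrt{R_k}\,G_{k-1}G_k$ is holomorphic and zero-free in a fixed neighborhood of $\Delta_k$, and
\begin{equation}\label{Y}
 Y_k:=\Bigl(\log\frac{G_{k-1}}{w_kG_k}\Bigr)'=N\xi_k+\frac{L_k}{\sqrt{R_k}},
\end{equation}
where $L_k$ is holomorphic near $\Delta_k$ and independent of $N$.
\end{lemma}

\begin{proof}
The Sokhotsky-Plemelj formula gives $D_k^\pm=2\pi i\,w_kD_{k-1}^\mp$, and the choice of cuts gives
$\cN(\psi_{k-1})^\pm=\mp\cN(\psi_k)^\mp$. So the $f_j$ satisfy \eqref{jumpG}. The remaining factors match by \eqref{equil};
on $\Delta_2$ one has to use that $e^{Ng_1}=(-1)^Ne^{-NU(\cdot;\nu_1)}$.

The densities in \eqref{D} are analytic except for logarithmic singularities at the points $\psi(p)$.
Pushing the contour away from $\psi_j(z)$ shows that $\log D_j$ and $(z-p)D_j'/D_j$ are $\O(\log^2|z-p|)$ as $z\to p$.
The sum $\sum_j\log D_j$ has no jumps, so its singularities are removable and it is constant.
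The product $\sqrt{R_1}\sqrt{R_2}\prod_j\cN(\psi_j)$ has no jumps and is bounded, so it is constant too.
Hence $\sqrt{R_1}\sqrt{R_2}\,G_0G_1G_2$ is a nonzero constant, which proves the claim about $\Pi_k$.

The derivative of $\log(f_{k-1}/(w_kf_k))$ changes sign across $\Delta_k$, by the jump relation for the $f_j$.
Its product $L_k$ with $\sqrt{R_k}$ has no jump and is $o(|z-p|^{-1})$ at the endpoints, so it is holomorphic.
\end{proof}

\section{A first estimate}\label{sec5}

Let $\Gamma_k(t)$ be the ellipse on which the Green function of $\overline\C\setminus\Delta_k$ with pole at infinity equals
$\varepsilon t$, and let $\Omega_k(t)$ be its interior. We fix $\varepsilon>0$ so small that the closures of $\Omega_1(8)$ and
$\Omega_2(8)$ are disjoint, and that on the $k$th of them $h_k,\rho_k,\Pi_k,L_k$ are holomorphic and $h_k\rho_k\Pi_k\ne0$.
In the soft case we also require that $c$ lies outside $\Gamma_2(8)$. Implied constants may depend on $\varepsilon$ but not on $N$.

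In the soft case, the part of $I_2$ that sticks out of the ellipses is negligible. To see this, fix $c'\in(c,c_0)\cap\Omega_2(1)$;
in the hard case put $c'=c$. Let $\tau_2^*$ be the restriction of $\tau_2$ to $[c',d]$, and put
\[ F_0^*=F_0,\qquad F_1^*=\kappa H\widehat{\tau_2^*}/F_2,\qquad F_2^*=F_2. \]

\begin{lemma}\label{lem2}
For large $N$ the zeros of $F_2$ lie in $(c',d)$. For some $\theta>0$, the function $F_1/F_1^*-1$ and each of its derivatives
are $\O(e^{-\theta N})$ on compact subsets of $\C\setminus(\{c\}\cup[c',d])$, where either boundary value may be taken on $(c,c')$.
\end{lemma}

\begin{proof}
Only the soft case needs a proof. Let $t_1$ be the smallest zero of $F_2$, and let $T$ be the monic multiple of either $F_2$ or
$F_2/(z-t_1)$. Fix $c''\in(c',c_0)$. There is a complex neighborhood $V$ of $[c,c'']$ on which $\lambda>3\theta>0$.
The zero distribution and the principle of descent \cite[\S I.6]{ST} give $|T^2/H|\le e^{-N(\ell_2+2\theta)}$ on $V$ for large $N$.
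On the other hand, by Jensen's inequality and the continuity of $U(\cdot;\nu_2)$,
\[ \log\int_c^d\frac{T^2w_2}{|H|}\,dt\ge\int\log\frac{T^2w_2}{|H|\,\nu_2'}\,d\nu_2
   =-N\int(\lambda+\ell_2)\,d\nu_2+o(N)=-N\ell_2+o(N). \]
So, on $[c,c'']$, the probability measure proportional to $T^2w_2\,dt/|H|$ has a density equal to $w_2$ times a function
that is holomorphic and $\O(e^{-\theta N})$ in $V$.

For the second choice of $T$, the mean of this measure is $t_1$, because $F_2$ is orthogonal to $T$. Hence $t_1\ge c''-o(1)$.
For the first choice the measure is $\tau_2$, so $\widehat\tau_2-\widehat{\tau_2^*}$ and its derivatives are $\O(e^{-\theta N})$.
This remains true near a point of $(c,c')$, where the path of integration can be pushed a fixed distance into the opposite
half-plane. Dividing by $\widehat{\tau_2^*}$ completes the proof.
\end{proof}

The quantities to be estimated are
\[ u_j=\bigl(\log(F_j^*/G_j)\bigr)',\qquad
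   \|u\|_t=\max_{k=1,2}\ \max_{\Gamma_k(t)}\ \max(|u_{k-1}|,|u_k|),\quad 1\le t\le8. \]
Let $\mathfrak R_j(t)$ be sheet $j$ with the ellipses $\Omega_k(t)$ around its own cuts removed. By \eqref{rep} and
Lemma~\ref{lem2}, $u_j$ is holomorphic on $\mathfrak R_j(1)$ and is $\O(z^{-2})$ at infinity. Thus $|u_j|\le\|u\|_t$ on
$\mathfrak R_j(t)$. The Cauchy transforms in \eqref{rep} have bounded logarithmic derivatives on the ellipses, so the zero
distribution gives the first of the estimates
\begin{equation}\label{apriori}
 \|u\|_1=o(N),\qquad \|u\|_3^2\le\|u\|_1\|u\|_5.
\end{equation}
The second is Hadamard's three circles theorem, transferred to ellipses by the Joukowski map.

\section{The Schwarzian derivative}\label{sec6}

Fix $k\in\{1,2\}$ and omit the index $k$ from $\Gamma,\Omega,P,R,M,L,\xi,\rho,\Pi,Y$. Continue $w_k$ from the interior of
$\Delta_k$ to the upper and lower halves of $\Omega(8)$, and define there
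\begin{equation}\label{ryW}
 r=\frac{F_{k-1}}{w_kF_k},\qquad y=\frac{r'}{r},\qquad W=w_kF_k^2\,r'=F_{k-1}F_k\,y.
\end{equation}
By \eqref{jumpF} the jump of $r$ is constant, so $W$ has no jump. By \eqref{Y} and Lemma~\ref{lem2},
\begin{equation}\label{y}
 y=Y+u_{k-1}-u_k+\O(e^{-\theta N})=N\xi+o(N)\qquad\text{on }\Gamma(t),\quad 2\le t\le7,
\end{equation}
and these relations may be differentiated.

\begin{lemma}\label{lem3}
The function $PW$ is holomorphic in $\Omega(8)$. For large $N$ it has no zeros on or inside $\Gamma(7)$.
\end{lemma}

\begin{proof}
Write $\equiv$ for equality modulo functions holomorphic in $\Omega(8)$. Let $s$ be the Cauchy transform of $w_k$ over
$I_k\cap\Omega(8)$, so that $F_{k-1}\equiv F_ks$. The function $Pw_k'/w_k$ is holomorphic, and hence
\[ PW\equiv F_k^2\,\bigl(Ps'-(Pw_k'/w_k)s\bigr). \]
Since $Pw_k$ vanishes at the hard endpoints, integration by parts gives
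\[ (Ps)'\equiv\int_{I_k\cap\Omega(8)}\frac{(Pw_k)'(x)}{z-x}\,dx\equiv(P'+Pw_k'/w_k)\,s. \]
Therefore $PW\equiv0$.

On $\Gamma(7)$ we have $PW=(1+o(1))\,N\rho\,\sqrt R\,F_{k-1}^*F_k^*$ by \eqref{y}. Now
$F_0^*F_1^*F_2^*=\kappa\,\widehat\tau_1\widehat{\tau_2^*}$. In this identity the remaining $F_j^*$ and the Cauchy transform of the
measure on the other interval have no zeros or poles inside $\Gamma(7)$, while the Cauchy transform of the measure on $I_k$ has
winding number $-1$. So $\sqrt R\,F_{k-1}^*F_k^*$ has winding number $0$. The same is true of $\rho$, and the argument
principle finishes the proof.
\end{proof}

Let $Q$ be $-2$ times the Schwarzian derivative of $r$, that is,
\[ Q=S^2-2S',\qquad S=\frac{r''}{r'}=\frac{W'}{W}-\frac{w_k'}{w_k}-2\frac{F_k'}{F_k}. \]
By Lemma~\ref{lem3}, $Q$ is meromorphic on and inside $\Gamma(7)$, and its poles can only be zeros of $F_k$ or hard endpoints.
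At a zero $x$ of $F_k$, the function $r$ continues meromorphically from above and has a simple pole. Then $r'$ has no
residue, so $S=-2/(z-x)+\O(z-x)$ and $Q$ is regular at $x$. At a hard endpoint $p$, where $w_k$ has exponent $\alpha_p$,
the function $S$ has a simple pole with residue $-1-\alpha_p$. Consequently
\begin{equation}\label{Q0}
 Q=Q_0+\sum_{P(p)=0}\frac{\alpha_p^2-1}{(z-p)^2},\qquad\text{with $PQ_0$ holomorphic on and inside }\Gamma(7).
\end{equation}
The sum does not depend on $N$, and this is all we need to know about the endpoints.

On the other hand $S=y+y'/y$, which gives
\begin{equation}\label{Qy}
 Q=y^2-2(y'/y)'+(y'/y)^2.
\end{equation}
By \eqref{y}, $y'/y$ and its derivative are bounded on the ellipses. Hence
\begin{equation}\label{key}
 Q=y^2+\O(1)\qquad\text{on }\Gamma(t),\quad2\le t\le7.
\end{equation}

\section{Improving the estimate}\label{sec7}

Put $E=1+\|u\|_3=o(N)$ and $\eta=y-N\xi$. By \eqref{y} and Cauchy's estimates, $\eta$ and $\eta'$ are $\O(E)$ on $\Gamma(4)$.
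Inserting $y=N\xi+\eta$ and \eqref{Q0} in \eqref{key} gives $2N\xi\eta=Q_0-N^2\xi^2+\O(E^2)$, that is,
\[ \sqrt R\,\eta=\frac{PQ_0-N^2P\xi^2}{2N\rho}+\O(E^2/N)\qquad\text{on }\Gamma(4). \]
The fraction is holomorphic in $\Omega(7)$, because $P\xi^2=-\rho M$. Next, by \eqref{ryW},
\[ \frac{F_{k-1}F_k}{G_{k-1}G_k}=\frac{PW}{N\rho\,\Pi}\cdot\Bigl(1+\frac{\eta}{N\xi}\Bigr)^{-1}. \]
The first factor is holomorphic and zero-free in $\Omega(7)$, and the logarithmic derivative of the second is $\O(E/N)$ on
$\Gamma(4)$. So there are functions $\phi_k,\chi_k$, holomorphic in $\Omega_k(7)$, such that
\begin{equation}\label{linear}
 u_{k-1}+u_k=\phi_k+\O(E^2/N),\qquad u_{k-1}-u_k=\frac{\chi_k}{\sqrt{R_k}}+\O(E^2/N)\qquad\text{on }\Gamma_k(4).
\end{equation}

These relations say that the $u_j$ almost form a holomorphic differential on $\mathfrak R$. Define a differential $\omega$ as
$u_j\,dz$ on $\mathfrak R_j(4)$, and over $\Omega_k(4)$ as
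\[ \tfrac12\bigl(\phi_k+\chi_k/\sqrt{R_k}\bigr)dz\ \text{ on sheet }k-1,\qquad
   \tfrac12\bigl(\phi_k-\chi_k/\sqrt{R_k}\bigr)dz\ \text{ on sheet }k. \]
It is holomorphic across the cuts, at the branch points and at infinity. Its only singularities are jumps of size $\O(E^2/N)$
along four fixed curves. In the coordinate $\zeta=\psi$, the function $\omega/d\zeta$ vanishes at infinity, so it is the Cauchy
integral of its jumps. It is therefore $\O(E^2/N)$ at a fixed distance from the four curves. Together with \eqref{apriori} this gives
\[ \|u\|_5=\O\Bigl(\frac{1+\|u\|_3^2}{N}\Bigr)\le\O(1/N)+o(1)\,\|u\|_5,\qquad\text{and so}\qquad\|u\|_5=\O(1/N). \]
By the maximum principle, $(1+|z|^2)u_j=\O(1/N)$ on $\mathfrak R_j(5)$. Integrating from infinity along vertical rays, we find
constants $C_j=C_j(N)\ne0$, with $C_0=1$, such that
\begin{equation}\label{upto}
 F_j^*=C_jG_j\bigl(1+\O(1/N)\bigr)\qquad\text{uniformly on }\mathfrak R_j(5).
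\end{equation}

\section{Matching the constants}\label{sec8}

It remains to show that $C_k/C_{k-1}=1+\O(1/N)$. For this we follow $F_{k-1}$ from the ellipse down to the interval.
Fix $k$ again, and let $K$ be a closed subinterval of the interior of $\Delta_k$. By \eqref{xi} we may take $\varepsilon$ so small
that $\pm\operatorname{Im}\xi\ge c_1>0$ on the vertical segments that join $K$ to the upper and lower halves of $\Gamma(6)$, respectively.

Put $\widetilde W=G_{k-1}G_kY=\Pi\,(L-NM)/R$. We now know that $y=Y+\O(1/N)$ on $\Gamma(7)$. By \eqref{key} and \eqref{upto}, the functions
\[ R^2(Q-Y^2)\qquad\text{and}\qquad\frac R\Pi\Bigl(\frac{W}{C_{k-1}C_k}-\widetilde W\Bigr) \]
are $\O(1)$ on $\Gamma(7)$. Both are holomorphic inside, so they are $\O(1)$ there too. Hence, locally uniformly in $\Omega(7)$
away from the endpoints of $\Delta_k$,
\begin{equation}\label{inside}
 Q=Y^2+\O(1),\qquad W=C_{k-1}C_k\widetilde W\bigl(1+\O(1/N)\bigr).
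\end{equation}

On the vertical segments put $v=\frac12(y-y'/y)$ and $\widetilde v=\frac12(Y-Y'/Y)$. By \eqref{Qy} and \eqref{inside},
\[ v'+v^2=Q/4,\qquad\widetilde v\,'+\widetilde v^{\,2}=Q/4+\O(1). \]
So $Z=v-\widetilde v$ satisfies $Z'=-(2\widetilde v+Z)Z+\O(1)$. Also, by \eqref{ryW} and \eqref{inside},
\begin{equation}\label{Z}
 Z=\Bigl(\log\frac{F_{k-1}}{G_{k-1}}\Bigr)'-\frac12\Bigl(\log\frac{W}{\widetilde W}\Bigr)'
  =\Bigl(\log\frac{F_{k-1}}{G_{k-1}}\Bigr)'+\O(1/N).
\end{equation}
In particular $Z=\O(1/N)$ on $\Gamma(6)$. Move along a segment from $\Gamma(6)$ toward $K$, and let $t$ be the distance travelled.
Since $2\widetilde v=N\xi+\O(1)$, wherever $Z\ne0$ we have
\[ \frac{d|Z|}{dt}\le\bigl(-c_1N+\O(1)+|Z|\bigr)|Z|+\O(1). \]
If $C$ is a large enough constant and $N$ is large, the right side is negative when $|Z|=C/N$. So $|Z|\le C/N$ along the whole
segment. From \eqref{Z} and \eqref{upto} we obtain, uniformly on $K$,
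\begin{equation}\label{bdry}
 \Bigl(\log\frac{F_{k-1}^\pm}{G_{k-1}^\pm}\Bigr)'=\O(1/N),\qquad F_{k-1}^\pm=C_{k-1}G_{k-1}^\pm\bigl(1+\O(1/N)\bigr).
\end{equation}

Finally, use \eqref{jumpF} and \eqref{jumpG} to eliminate $F_k$ from $W$ and $G_k$ from $\widetilde W$. On $K$ this gives
\[ 2\pi i\,w_kW=F_{k-1}^+F_{k-1}^-\Bigl(\log\frac{F_{k-1}^+}{F_{k-1}^-}\Bigr)',\qquad
   2\pi i\,w_k\widetilde W=G_{k-1}^+G_{k-1}^-\Bigl(\log\frac{G_{k-1}^+}{G_{k-1}^-}\Bigr)'. \]
The last factor is $Y^+$, which is of size $N$. So \eqref{bdry} gives $W=C_{k-1}^2\widetilde W(1+\O(1/N))$.
Comparing with \eqref{inside}, we get $C_k/C_{k-1}=1+\O(1/N)$. Since $C_0=1$,
\begin{equation}\label{const}
 C_1=1+\O(1/N),\qquad C_2=1+\O(1/N).
\end{equation}

\section{Asymptotics of the type I polynomials}\label{sec9}

\begin{theorem}\label{thm1}
Let $A_{n,m},B_{n,m}$ be given by \eqref{weights}--\eqref{orth}, and assume \textup{(H1)} and \textup{(H2)}. Let $n,m\to\infty$ with
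$m/(n+m)=q\in(0,\frac12]$ fixed. Then, uniformly on compact subsets of $\C\setminus([a,b]\cup[c,d])$,
\begin{align*}
 A_{n,m}(z)+w(z)B_{n,m}(z)&=\bigl[\cN(\psi_1(z))+\O(1/n)\bigr]\frac{D_0(\infty)}{D_1(z)}\,e^{Ng_1(z)-mg_2(z)+N\ell_1},\\
 B_{n,m}(z)&=(-1)^N\bigl[\cN(\psi_2(z))+\O(1/n)\bigr]\frac{D_0(\infty)}{D_2(z)}\,e^{mg_2(z)+N(\ell_1+\ell_2)},
\end{align*}
and
\begin{multline*}
 A_{n,m}(z)=\bigl[\cN(\psi_1(z))+\O(1/n)\bigr]\frac{D_0(\infty)}{D_1(z)}\,e^{Ng_1(z)-mg_2(z)+N\ell_1}\\
 -(-1)^N\bigl[\cN(\psi_2(z))+\O(1/n)\bigr]\frac{D_0(\infty)}{D_2(z)}\,e^{mg_2(z)+N(\ell_1+\ell_2)}\,w(z).
\end{multline*}
Here $N=n+m$, and $D_j$ and $\cN$ are defined in \eqref{D} and \eqref{N}. The formula for $B_{n,m}$ holds on all compact
subsets of $\C\setminus\Delta_2$.
\end{theorem}

\begin{proof}
Choose $\varepsilon$ so small that the compact set lies in $\mathfrak R_j(5)$, where $j=1$ for the first formula and $j=2$ for the second.
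Then \eqref{upto}, \eqref{const} and Lemma~\ref{lem2} give $F_j=G_j(1+\O(1/n))$. The third formula follows from $A_{n,m}=F_1-wF_2$.
\end{proof}

This is \cite[Theorem 1]{LV}, apart from the factor $(-1)^N$, which is absent from the arXiv version of that paper.
The factor is needed whenever $N$ takes both parities, for instance when $q=1/3$. Indeed, $HF_1\ge0$ on $[a,b]$, so by \eqref{rep}
the polynomial $B_{n,m}$ has there the sign of $\kappa$, which is $(-1)^{N-1}$, whereas $f_2$ does not depend on $N$.

The proof has also produced the behavior on the intervals, the subject of \cite[Theorems 2 and 3]{LV}.

\begin{theorem}\label{thm2}
Under the same hypotheses, uniformly on closed subintervals of $(a,b)$,
\[ (A_{n,m}+wB_{n,m})(x)=2|f_1^+(x)|\,e^{NU(x;\nu_1)}
   \Bigl[\cos\bigl(\pi N\nu_1([x,b])+\arg f_1^+(x)\bigr)+\O(1/n)\Bigr], \]
and uniformly on closed subintervals of $(c_0,d)$,
\begin{multline*}
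 B_{n,m}(x)=2(-1)^N|f_2^+(x)|\,e^{-mU(x;\nu_2)+N(\ell_1+\ell_2)}\\
 \times\Bigl[\cos\bigl(\pi m\nu_2([x,d])+\arg f_2^+(x)\bigr)+\O(1/n)\Bigr].
\end{multline*}
\end{theorem}

\begin{proof}
By \eqref{jumpF}, \eqref{bdry}, \eqref{const} and \eqref{jumpG}, on $K$ we have
\[ F_k=\frac{F_{k-1}^--F_{k-1}^+}{2\pi i\,w_k}=G_k^+\bigl(1+\O(1/n)\bigr)+G_k^-\bigl(1+\O(1/n)\bigr). \]
Letting $n\to\infty$ in Theorem~\ref{thm1} shows that $f_k(\bar z)=\overline{f_k(z)}$, so $G_k^-=\overline{G_k^+}$.
Now insert $g_k^+(x)=-U(x;\nu_k)+i\pi\nu_k([x,\infty))$ and use \eqref{equil}.
\end{proof}

\section{Concluding remarks}

The polynomials were never approximated near an endpoint. The exponents $\alpha,\beta,\gamma,\delta$ affect the error analysis
only through the double poles in \eqref{Q0}, which are absorbed in the term $\O(1)$ of \eqref{key}. At a soft edge $Q$ has no
singularity at all. This is why Bessel and Airy functions are not needed, and it also means that the argument gives no local
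formulas at the endpoints. The hypotheses (H1) and (H2) are essential for Lemma~\ref{lem3}. Without them the Wronskian can have
extra zeros, and $Q$ then has extra poles. We make no claim in those cases.

\begin{thebibliography}{99}

\bibitem{Apt} A. I. Aptekarev, \emph{Strong asymptotics of multiply orthogonal polynomials for Nikishin systems},
Sb. Math. \textbf{190} (1999), 631--669.

\bibitem{ADY} A. I. Aptekarev, S. A. Denisov, M. L. Yattselev, \emph{Strong asymptotics of multiple orthogonal polynomials for
Angelesco systems. Part I: non-marginal directions}, arXiv:2404.14391.

\bibitem{AL} A. I. Aptekarev, V. G. Lysov, \emph{Systems of Markov functions generated by graphs and the asymptotics of their
Hermite-Pad\'e approximants}, Sb. Math. \textbf{201} (2010), 183--234.

\bibitem{BG} G. Borot, A. Guionnet, \emph{Asymptotic expansion of $\beta$ matrix models in the one-cut regime},
Comm. Math. Phys. \textbf{317} (2013), 447--483.

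\bibitem{BGK} G. Borot, A. Guionnet, K. K. Kozlowski, \emph{Large-$N$ asymptotic expansion for mean field models with Coulomb gas
interaction}, arXiv:1312.6664.

\bibitem{DY} S. A. Denisov, M. L. Yattselev, \emph{Asymptotics of polynomials orthogonal on an interval with varying weights},
arXiv:2608.05236.

\bibitem{FLLS} U. Fidalgo Prieto, A. L\'opez Garc\'ia, G. L\'opez Lagomasino, V. N. Sorokin, \emph{Mixed type multiple orthogonal
polynomials for two Nikishin systems}, Constr. Approx. \textbf{32} (2010), 255--306.

\bibitem{FL} U. Fidalgo Prieto, G. L\'opez Lagomasino, \emph{Nikishin systems are perfect},
Constr. Approx. \textbf{34} (2011), 297--356.

\bibitem{GRS} A. A. Gonchar, E. A. Rakhmanov, V. N. Sorokin, \emph{Hermite-Pad\'e approximants for systems of Markov-type functions},
Sb. Math. \textbf{188} (1997), 671--696.

\bibitem{GL} L. G. Gonz\'alez Ricardo, G. L\'opez Lagomasino, \emph{Strong asymptotics of multi-level Hermite-Pad\'e polynomials},
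arXiv:2207.08308.

\bibitem{KLS} S. Kalmykov, V. Lysov, V. Shukla, \emph{Strong asymptotics for Jacobi-Pi\~neiro orthogonal polynomials},
arXiv:2608.20594.

\bibitem{KMVV} A. B. J. Kuijlaars, K. T-R McLaughlin, W. Van Assche, M. Vanlessen, \emph{The Riemann-Hilbert approach to strong
asymptotics for orthogonal polynomials on $[-1,1]$}, Adv. Math. \textbf{188} (2004), 337--398.

\bibitem{LV} G. L\'opez Lagomasino, W. Van Assche, \emph{Riemann-Hilbert analysis for a Nikishin system},
Sb. Math. \textbf{209} (2018), 1019--1050; arXiv:1612.07108.

\bibitem{MOS} A. Mart\'inez-Finkelshtein, R. Orive, J. S\'anchez-Lara, \emph{Electrostatic partners and zeros of orthogonal and
multiple orthogonal polynomials}, arXiv:2203.01419.

\bibitem{MRS1} A. Mart\'inez-Finkelshtein, E. A. Rakhmanov, S. P. Suetin, \emph{Heine, Hilbert, Pad\'e, Riemann, and Stieltjes:
John Nuttall's work 25 years later}, Contemp. Math. \textbf{578} (2012), 165--193.

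\bibitem{MRS2} A. Mart\'inez-Finkelshtein, E. A. Rakhmanov, S. P. Suetin, \emph{Asymptotics of type I Hermite-Pad\'e polynomials for
semiclassical functions}, arXiv:1502.01202.

\bibitem{Nik80} E. M. Nikishin, \emph{On simultaneous Pad\'e approximants}, Mat. Sb. \textbf{113} (1980), 499--519.

\bibitem{Nik86} E. M. Nikishin, \emph{The asymptotic behavior of linear forms for joint Pad\'e approximations},
Izv. Vyssh. Uchebn. Zaved. Mat. (1986), no.~2, 33--41.

\bibitem{NS} E. M. Nikishin, V. N. Sorokin, \emph{Rational Approximations and Orthogonality},
Transl. Math. Monographs 92, Amer. Math. Soc., Providence, RI, 1991.

\bibitem{Nut} J. Nuttall, \emph{Asymptotics of generalized Jacobi polynomials}, Constr. Approx. \textbf{2} (1986), 59--77.

\bibitem{ST} E. B. Saff, V. Totik, \emph{Logarithmic Potentials with External Fields}, Springer, Berlin, 1997.

\bibitem{VGK} W. Van Assche, J. S. Geronimo, A. B. J. Kuijlaars, \emph{Riemann-Hilbert problems for multiple orthogonal polynomials},
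in Special Functions 2000: Current Perspective and Future Directions, Kluwer, Dordrecht, 2001, 23--59.

\end{thebibliography}

\end{document}
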